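\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\HP}{\mathbf{H}P}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
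\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Surjectivity of the string orientation]{Surjectivity of the string orientation via quaternionic projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Ando--Hopkins--Rezk orientation $\MString\to\tmf$ is surjective on homotopy, a theorem of Hopkins--Mahowald and Devalapurkar. A power operation and a transfer realize $\Delta^k$ on the top cell of a suspension of $\HP^{k+1}$. The generators of $\pi_*\tmf$ then come from Hopf maps, maps of representation spheres, and the Lie groups $\SU(3)$ and $G_2$. No Toda brackets are needed.
\end{abstract}

\maketitle

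\section{Introduction}

We give a new proof of the following theorem.

\begin{theorem}\label{main}
The Ando--Hopkins--Rezk orientation $\varphi\colon\MString\to\tmf$ induces a surjection $\pi_n\MString\to\pi_n\tmf$ for every $n$.
\end{theorem}

The theorem was announced in \cite[Theorem 6.25]{Hop}, and Hopkins and Mahowald sketched the case of Adams--Novikov filtration zero in \cite{MH}. The only earlier treatment of the full statement that we know is Devalapurkar's \cite[Theorem 1.1]{Dev}. He maps an $\mathbf{E}_1$-ring $B$ to $\MString$, studies its Adams--Novikov spectral sequence, and lifts generators of $\pi_*\tmf$ by writing them as Toda brackets. That method needs the relations defining each bracket to hold in the source, and these relations reach degree $191$.

Apart from spherical classes, the generators of $\pi_*\tmf$ have names of the form $x\Delta^k$, where $x$ has degree at most $14$. The discriminant $\Delta$ is not a homotopy class, but its powers can be realized on finite complexes. Put
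\[
X_k=\Sigma^{-4k-4}\HP^{k+1},
\]
and let $q\colon X_k\to\Sph$ be the projection to the top cell.

\begin{theorem}\label{delta}
Let $p$ be $2$ or $3$. For each $k\geq1$ there is a map $\delta_k\colon\Sigma^{24k}X_k\to\MString_{(p)}$ such that $\varphi\delta_k$ is rationally equal to $\Delta^kq$.
\end{theorem}

It follows formally that $x\Delta^k$ is in the image of $\varphi$ once $x$ lifts suitably to $\MString_*(X_k)$; this is explained in Section \ref{warmup}. By duality, such a lift is a class in twisted cohomology of $\HP^k$, and Section \ref{twisted} gives ways of writing these down. Section \ref{powers} constructs all the $\delta_k$ at once from $\delta_1$. Sections \ref{three} and \ref{two} construct $\delta_1$ and list the lifts at the primes $3$ and $2$. Section \ref{apps} contains a by-product about Euler numbers.

Like \cite{Dev}, we take the calculation of $\pi_*\tmf$ as given. We need no auxiliary ring spectrum and no Toda brackets. The only relation in $\pi_*\MString$ above degree $16$ that enters is the one in degree $23$ expressed by the existence of $\delta_1$, and we prove it. Because we use the $\mathbf{E}_\infty$-structure and the Thom isomorphisms of $\MString$, our argument does not address the refinement in \cite{Dev} that $\pi_*B\to\pi_*\tmf$ is already onto.

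Several ideas are borrowed. Viewing $\Delta$ as a nullhomotopy of $\nu\kb$ goes back to \cite{MH}. The closest precursor of Theorem \ref{delta} is \cite[Remark 5.11]{Dev}, which maps Thom spectra over the James construction on $S^4$ to $\tmf$ in order to interpret long Toda brackets from \cite{Bau}. Lemma \ref{kernel} is a form of the ``sharp construction'' of Ando--French--Ganter \cite{AFG}. Its $\Sp(1)$-version for $\mathrm{TMF}$, where $\HP^{k+1}$ also appears, is due to Lin and Yamashita \cite{LY}. Fibrewise power maps and transfers from normalizers of tori come from work on the Adams conjecture \cite{Ada,BG}, and transfers from wreath products come from the stable splitting of classifying spaces \cite{Sna}.

\section{Warmup: reduction to a lifting problem}\label{warmup}

\begin{convention}
Surjectivity can be checked one prime at a time, so we localize at a prime $p$ and write $R=\MString_{(p)}$. Elements of $\pi_*\Sph$ keep their names in $\pi_*R$, in $\pi_*\tmf$, and in the Adams--Novikov spectral sequence (ANSS) of $\tmf$. At $p=3$, the Hopf map $\nu$ is a unit multiple of $\alpha_1$.
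\end{convention}

The next two theorems collect what we quote about $\tmf$ and about string bordism in low degrees.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Mat,Bau})} The ring $\MU_*\tmf$ is torsion-free and concentrated in even degrees. It contains the Weierstrass coefficients $a_1,a_2,a_3,a_4,a_6$, with $|a_i|=2i$. The zero-line of the ANSS is the ring $\MF_*=\Z_{(p)}[c_4,c_6,\Delta]/(c_4^3-c_6^2-1728\Delta)$, where $c_4,c_6,\Delta$ are the usual integral polynomials in the $a_i$. At $p=2$ we have $\rH^*(\tmf;\FF_2)=A\mmod A(2)$.
\item \textup{(\cite[Theorem 2.1]{Hil}, \cite{Gia,HR})} The map $\pi_nR\to\pi_n\tmf$ is bijective for $n\leq14$. We have $\pi_4R=\pi_7R=0$, the groups $\pi_{12}R$ and $\pi_{16}R$ are torsion-free, and so is $\pi_8R$ if $p$ is odd.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hopkins--Mahowald; see \cite{Bau}, and also \cite{BR,IKLRZ}]\label{gens}
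The $E_\infty$-page of the ANSS of $\tmf$ is generated as a $\Z_{(p)}$-algebra by classes of degree at most $14$, by $\kb$ if $p=2$, and by the following classes $x\Delta^k$ if $p\leq3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}[t]{c|l}
\multicolumn{2}{c}{p=3}\\
x&k\\ \hline
3/\gcd(3,k)&1,2,3\\
c_4,\ c_6&1,2\\
(k+1)\nu&1
\end{array}
\qquad\qquad
\begin{array}[t]{c|l}
\multicolumn{2}{c}{p=2}\\
x&k\\ \hline
8/\gcd(8,k)&1,\dots,8\\
c_4,\ 2c_6&1,\dots,7\\
(k+1)\nu&1,2,4,5,6\\
\eta&1,4\\
\epsilon&1,4,5\\
\kappa&4
\end{array}
\]
Here $\eta$ and $\nu$ have filtration $1$, $\epsilon$ and $\kappa$ have filtration $2$, and $\kb$ has filtration $4$. At $p=2$ there is a nonzero differential $d_5\Delta=\pm\nu\kb$, and $\pi_{23}\tmf=0$.
\end{theorem}

This is read off from the $E_\infty$-charts. At $p=2$, the classes in the table, together with $\eta,\nu,\epsilon,\kappa,\kb,c_4,2c_6$, correspond to the forty ring generators of \cite[Chapter 9]{BR}. We regard each $x$ in the table as an element of $\pi_*R$. When $x$ is a modular form, any element with that Witten genus will do.

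\begin{definition}
An element $x\in\pi_jR$ \emph{lifts to $X_k$} if $x=q_*y$ for some $y\in R_j(X_k)$, where we require $y$ to be torsion if $x$ is.
\end{definition}

The torsion condition is automatic unless $4$ divides $j$, so in the table it matters only for $\epsilon$.

\begin{prop}\label{reduction}
Theorem \ref{main} holds after localizing at any $p\geq5$. It holds at $p=2$ or $3$ provided that Theorem \ref{delta} holds at $p$ and that $x$ lifts to $X_k$ for each pair $(x,k)$ in the table for $p$.
\end{prop}

\begin{proof}
The image of $\pi_*R$ is a subalgebra of $\pi_*\tmf$, and the Adams--Novikov filtration is finite in each degree. It is therefore enough to show that each generator in Theorem \ref{gens} detects an element of the image. This is clear for $\kb$, and it holds in degrees at most $14$ by Theorem \ref{known}(2).

Let $(x,k)$ be in the table, let $s\leq 2$ be the filtration of $x$, and let $y\in\tmf_*(X_k)$ be the image of a lift of $x$. Extend $\varphi\delta_k$ to a $\tmf$-linear map $D\colon\Sigma^{24k}\tmf\wedge X_k\to\tmf$. Then $D_*y$ is in the image of $\pi_*R$, because $\delta_k$ extends $R$-linearly. On $\MU$-homology we have $D_*=\Delta^kq_*$, since this holds rationally and $\MU_*\tmf$ is torsion-free. The same formula therefore holds on $E_2$-pages.

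The groups $\MU_*(\tmf\wedge X_k)$ are even and torsion-free. So a torsion class in $\tmf_*(X_k)$ has filtration at least $1$, and at least $2$ if its degree is even. Hence $y$ is represented by a permanent cycle $\bar y$ in filtration $s$. By evenness no differential hits filtration $\leq2$, so $q_*\bar y=x$ on the $E_2$-page. Thus $D_*y$ is detected by $D_*\bar y=x\Delta^k$.
\end{proof}

One row of each table is immediate. Recall that the Hopf map $S^{4n+3}\to\HP^n$, which attaches the top cell of $\HP^{n+1}$, projects stably to $\pm n\nu$ on the top cell of $\HP^n$ \cite{Jam}. Taking $n=k+1$ gives:

\begin{lemma}\label{nu}
The element $(k+1)\nu$ lifts to $X_k$. \qed
\end{lemma}

\section{Twisted cohomology of $\HP^n$}\label{twisted}

\subsection{Characters}

For a virtual real vector bundle $\xi$ on a closed manifold $M$, put $R^\xi(M)=[M^{-\xi},R]$. There are products $R^\xi(M)\otimes R^\zeta(M)\to R^{\xi+\zeta}(M)$, and the following standard constructions.
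\begin{enumerate}
\item[(a)] If $\xi$ and $\zeta$ are spin and have the same rank and the same class $\lambda=p_1/2$, then a string structure on $\xi-\zeta$ gives a Thom isomorphism $R^\xi(M)\cong R^\zeta(M)$.
\item[(b)] A proper fibrewise map $V\to W$ of vector bundles, not necessarily linear, gives a map $M^{V-W}\to\Sph$ and hence a class in $R^{W-V}(M)$. For $V=0$ this is the Euler class $e(W)$.
\item[(c)] For a bundle $\pi\colon E\to M$ of closed manifolds with vertical tangent bundle $\tau$, the Pontryagin--Thom collapse gives $\pi_!\colon R^{\tau+\pi^*\xi}(E)\to R^\xi(M)$. The Becker--Gottlieb transfer $\tr\colon R^{\pi^*\xi}(E)\to R^\xi(M)$ is $\tr(y)=\pi_!(e(\tau)y)$.
\end{enumerate}

Let
\[
\sigma(z)=z\exp\Big(-\frac{c_4}{2880}z^4+\frac{c_6}{181440}z^6+\cdots\Big)
\]
be the Weierstrass $\sigma$-function; the sign convention for $c_6$ will not matter. Let $\Phi(\xi)=\prod\sigma(z_i)/z_i$, where the $z_i$ are the Pontryagin roots of $\xi$, so that $p(\xi)=\prod(1+z_i^2)$. If $\xi$ is oriented, then $\varphi$ and the ordinary Thom isomorphism send $y\in R^\xi(M)$ to a class $y_\QQ\in\rH^*(M;\MF_*\otimes\QQ)$. Define the \emph{character} of $y$ by
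\[
\ch(y)=y_\QQ\,\Phi(\xi).
\]
It is natural and multiplicative. The map $\varphi$ refines the Witten genus \cite{AHR}, which means that it sends the Thom class of a string bundle $\xi$ to $\Phi(\xi)$ times the ordinary Thom class. So the isomorphisms (a) preserve characters. For oriented $\tau$ we have
\begin{equation}\label{RR}
\ch(\pi_!y)=\int_{E/M}\ch(y)\,\Phi(\tau)^{-1}.
\end{equation}
For any $\tau$, if $\ch(y)=\pi^*f$ then $\ch(\tr y)=\chi f$, where $\chi$ is the Euler characteristic of the fibre \cite{BG}. We suppress overall signs that depend on choices of orientation.

\subsection{Levels}

Let $\gamma$ be the tautological line bundle on $\HP^n$, and let $\gamma^\perp$ be its complement in $\HH^{n+1}$. The Pontryagin roots of $\gamma$ are $z,z$, and $\lambda(\gamma)=z^2$ generates $\rH^4(\HP^n;\Z)$. If $\gamma'$ is a second quaternionic line bundle, with roots $u,u$, then $\Hom_\HH(\gamma,\gamma')$ is a spin bundle with roots $u+z,u-z$, so it has $\lambda=z^2+u^2$. The tangent bundle of $\HP^n$ satisfies $\tau\oplus\Hom_\HH(\gamma,\gamma)\cong(n+1)\gamma$. Hence
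\begin{equation}\label{tangent}
\lambda(\tau)=(n-1)z^2,\qquad \Phi(\tau)^{-1}=\frac{\sigma(2z)}{2z}\Big(\frac{z}{\sigma(z)}\Big)^{2n+2}.
\end{equation}

Let $T\subset\Sp(1)$ be the circle and let $N=T\cup Tj$ be its normalizer. Then $S^{4n+3}/T=\cc P^{2n+1}$ and $S^{4n+3}/N$ are bundles over $\HP^n$ with fibres $S^2$ and $\mathbf{R}P^2$. For both spaces $\rH^4(-;\Z)$ is infinite cyclic on $z^2$, by the Serre spectral sequence.

\begin{definition}
A \emph{class of level $k$ and degree $j$} on one of these three spaces is an element of $R^\xi$, where $\xi$ is spin of rank $-j$ and $\lambda(\xi)=kz^2$. By (a), we may pass between any two such $\xi$. The \emph{value} of the class is its restriction to a point. This is an element of $\pi_jR$, and its Witten genus is the constant term of the character.
\end{definition}

\begin{lemma}\label{duality}
The value of a class of level $k$ on $\HP^k$ is $q_*y$ for some $y\in R_*(X_k)$, and $y$ is torsion if the class is.
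\end{lemma}

\begin{proof}
The Thom space of $\gamma$ on $\HP^k$ is $\HP^{k+1}$, so
\begin{equation}\label{thom}
X_k=(\HP^k)^{-\gamma^\perp}.
\end{equation}
Atiyah duality gives $R_j(X_k)\cong R^{\tau-\gamma^\perp-j}(\HP^k)$, and it turns $q_*$ into restriction to a point. By \eqref{tangent}, $\lambda(\tau-\gamma^\perp)=kz^2$.
\end{proof}

\begin{lemma}\label{kernel}
Let $k\geq0$, and let $g$ be a class of level $m-k-1$ and degree $j$ on $\HP^m$, with character $f(u)$. For every $n$ there is a class of level $k$ and degree $j+4(m-k)$ on $\HP^n$ with character
\[
\Res_{u=0}\ \big(\sigma(u+z)\sigma(u-z)\big)^k\,\frac{f(u)\,\sigma(2u)}{2\,\sigma(u)^{2m+2}}\,du.
\]
\end{lemma}

\begin{proof}
On $\HP^n\times\HP^m$, form $e(\Hom_\HH(\gamma,\gamma'))^k\,g$. Its twist has $\lambda=kz^2+(m-1)u^2$. By \eqref{tangent} and (a), we may push it forward along the projection to $\HP^n$. Integration over $\HP^m$ extracts the coefficient of $u^{2m}$, so the formula follows from \eqref{RR} and \eqref{tangent}.
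\end{proof}

Write $\sigma_a=\sigma(az)$. Taking $m=k+\ell+1$, setting $z=0$, and applying Lemma \ref{duality}, we get:

\begin{corollary}\label{residue}
Let $\ell\geq-1$. Suppose that for all $m$ there is a class of level $\ell$ on $\HP^m$ with character $f(z)$. Then for every $k\geq 1$, some element of $q_*R_*(X_k)$ has Witten genus
\[
\Res_{z=0}\ \frac{f\,\sigma_2}{2\,\sigma_1^{2\ell+4}}\,dz.
\]
\end{corollary}

All the residues we need can be read off from the expansion
\begin{equation}\label{expansion}
\frac{\prod\sigma_a}{\prod\sigma_b}=\frac{\prod az}{\prod bz}\Big(1-\frac{s_4c_4}{2880}z^4+\frac{s_6c_6}{181440}z^6+\cdots\Big),\qquad s_i=\sum a^i-\sum b^i.
\end{equation}

\begin{construction}\label{classes}
Let $L$ be the standard character of $T$. Let $\gamma_3$ be the pullback of the standard representation $\gamma=\HH$ along the endomorphism of $N$ that cubes $T$ and fixes $j$. The following maps of representations are equivariant and proper. By (b), each gives a class $t_k$ of level $k$ on $S^{4n+3}/T$ or $S^{4n+3}/N$, for every $n$.
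\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|c}
&\text{group}&\text{map}&\text{character}&\text{value}\\ \hline
t_3&T&L\oplus L\to L^2\oplus L^2,\quad(a,b)\mapsto(a^2,b^2)&\sigma_2^2/\sigma_1^2&4\\
t_4&T&L\to L^3,\quad a\mapsto a^3&\sigma_3/\sigma_1&3\\
t_6&T&L^2\to L^4,\quad a\mapsto a^2&\sigma_4/\sigma_2&2\\
t_8&N&\gamma\to\gamma_3,\quad a+bj\mapsto a^3+b^3j&\sigma_3^2/\sigma_1^2&9\\
t_{10}&N&0\to\Hom_\HH(\gamma,\gamma_3)&\sigma_2\sigma_4&0
\end{array}
\]
The first three twists are spin because they have even $c_1$. The class $t_{10}$ has degree $-4$, and the others have degree $0$.

A class of degree $0$ whose value is a unit trivializes a bundle of invertible $R$-modules, so it has an inverse of the opposite level. Thus $t_3$ is invertible at $p=3$, while $t_4$ and $t_8$ are invertible at $p=2$. The characters above are even in $z$, so they are pulled back from $\HP^n$. The transfer to $\HP^n$ of a monomial in these classes therefore has the same level, and its character is multiplied by $\chi(S^2)=2$ for $T$ and by $\chi(\mathbf{R}P^2)=1$ for $N$.
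\end{construction}

\section{Defining $\delta_k$}\label{powers}

This section reduces Theorem \ref{delta} to the case $k=1$. We begin with a well-known fact about the real permutation representation $\rho$ of $\Sigma_k$.

\begin{lemma}\label{24}
The bundle $24\rho$ on $B\Sigma_k$ admits a string structure.
\end{lemma}

\begin{proof}
Let $c_1,c_2$ be the Chern classes of $\rho\otimes\cc$, so that $2c_1=0$. Since $12\rho$ is spin, we have $\lambda(24\rho)=p_1(12\rho)=-12c_2-66c_1^2=-12c_2$. For all $m$ prime to $k!$ we have $\psi^m\rho=\rho$, and so $(m^2-1)c_2=0$. Hence $24c_2=0$. It remains to see that $4$ kills $\rH^4(G;\Z)\cong\rH_3(G;\Z)$ for a Sylow $2$-subgroup $G$ of $\Sigma_k$.

This subgroup is built from the trivial group by products and by wreath products with $C_2$. Both operations preserve the condition $2\rH_1=4\rH_2=4\rH_3=0$. For products, use the K\"unneth theorem. For wreath products, let $C$ be the reduced chain complex of $BG$. The chain complex of $B(G\wr C_2)$ is then $\Z_{hC_2}\oplus C\oplus(C\otimes C)_{hC_2}$, and the homology of $C\otimes C$ begins in degree $2$ and is killed by $2$ in degrees $2$ and $3$.
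\end{proof}

By \eqref{thom}, a map $\delta_k$ as in Theorem \ref{delta} is the same as an element of $R^{\gamma^\perp-24k}(\HP^k)$ with character $\Delta^kz^{2k}$.

\begin{prop}\label{norm}
Suppose that $\delta_1$ exists. For every quaternionic vector bundle $V$ of rank $k$ on a closed manifold $M$, there is an element of $R^{V-24k}(M)$ with character $\Delta^k\ch(e(V))$. In particular, $\delta_k$ exists for all $k$.
\end{prop}

\begin{proof}
The map $\delta_1$ is a class of level $-1$ and degree $20$ on $\HP^1$ with character $\Delta u^2$. Lemma \ref{kernel}, with $m=k=1$, turns it into a class of level $1$ and degree $20$ on $\HP^n$. This is a map
\[
d\colon(\HP^n)^{24-\gamma}\to R\qquad\text{with}\qquad\ch(d)=\Delta\,\sigma(z)^2.
\]
The $k$th extended power of the source is the Thom spectrum of $24\rho-\bigoplus_i\gamma_{(i)}$ over $(\HP^n)^k_{h\Sigma_k}$, where $\gamma_{(i)}$ comes from the $i$th factor \cite[Chapter IX]{LMS}. Since $R$ is an $\mathbf{E}_\infty$-ring, $d$ induces a map $P(d)$ from this Thom spectrum to $R$. Its restriction over $(\HP^n)^k$ is the external power of $d$.

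Let $\widetilde Y\to M$ be the bundle of ordered decompositions of the fibres of $V$ into $k$ orthogonal lines. Let $\pi\colon Y\to M$ be its quotient by the free action of $\Sigma_k$. An embedding of $V$ in a trivial bundle $\HH^{n+1}$ gives an equivariant map $\widetilde Y\to(\HP^n)^k$, and so a map $Y\to(\HP^n)^k_{h\Sigma_k}$. Pulling back $P(d)$ and using Lemma \ref{24}, we obtain
\[
y\in R^{\pi^*V-24\rho}(Y)\cong R^{\pi^*V-24k}(Y).
\]
On $\widetilde Y$ the character of $y$ becomes $\prod_i\Delta\,\sigma(z_i)^2$, which is the pullback of $\Delta^k\ch(e(V))$. Finite coverings are injective on rational cohomology, so $\ch(y)=\pi^*\big(\Delta^k\ch(e(V))\big)$. The fibre of $\pi$ is $\Sp(k)/(\Sp(1)\wr\Sigma_k)$, whose Euler characteristic is $k!/k!=1$. Hence $\tr(y)$ has the required character.

Finally, take $V=\gamma^\perp$ on $\HP^k$. Its total Chern class is $(1-z^2)^{-1}$, so its ordinary Euler class is $z^{2k}$. This lies in the top degree, and therefore $\ch(e(\gamma^\perp))=z^{2k}$.
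\end{proof}

\section{Theorem \ref{main} at the prime $3$}\label{three}

In this section $p=3$.

\subsection{The map $\delta_1$}

As in \cite{Dev}, the starting point is that $\Delta$ is a polynomial in classes of low degree.

\begin{prop}\label{base3}
The map $\delta_1$ exists at $p=3$.
\end{prop}

\begin{proof}
By Theorem \ref{known}(2), the map $\MU_nR\to\MU_n\tmf$ is bijective for $n\leq12$. So the $a_i$ lift uniquely to $\MU_*R$, and the formulas for $c_4,c_6\in\pi_*R$ in terms of the $a_i$ hold there. Evaluate the discriminant polynomial on these lifts, and let $b\in R_{24}(\BP)$ be the image of the result. Rationally, $b$ is the Hurewicz image of $\theta=(c_4^3-c_6^2)/1728\in\pi_{24}R\otimes\QQ$.

The $4$-skeleton of $\BP$ is $C\nu$, and the image of $b$ in $R_{24}(\BP/C\nu)$ is torsion. But this group is torsion-free. Indeed, $\BP/C\nu$ has cells in dimensions $8,12,16,\dots$, the groups $\pi_{16}R,\pi_{12}R,\pi_8R,\pi_4R,\pi_0R$ are torsion-free, and Atiyah--Hirzebruch differentials have torsion image.

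So $b$ comes from $R_{24}(C\nu)$. Since $C\nu\to\BP$ is injective on rational homology, any preimage of $b$ is rationally $\theta$ on the bottom cell. The dual of $\Sph\to C\nu$ is $q\colon X_1\to\Sph$, so this preimage is a map $\Sigma^{24}X_1\to R$ that is rationally $\theta q$. Finally, $\varphi(\theta)=\Delta$.
\end{proof}

\subsection{The lifts}

\begin{proof}[Proof of Theorems \ref{main} and \ref{delta} at $p=3$]
Theorem \ref{delta} follows from Propositions \ref{norm} and \ref{base3}. By Proposition \ref{reduction} and Lemma \ref{nu}, it remains to treat the first two rows of the table.

The element $3$ lifts to $X_1$ and $X_2$, because $3\nu=0$ and $\pi_7R=0$. The class $\tr(t_3)$ has level $3$ and value $8$, so $1$ lifts to $X_3$ by Lemma \ref{duality}. Corollary \ref{residue} and \eqref{expansion} give the following.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l}
\text{class}&\ell&\text{integrand}&\text{residue}\\ \hline
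\tr(t_4t_3^{-1})&1&\sigma_3/(\sigma_2\sigma_1^5)&-\frac32\cdot\frac{60}{2880}\,c_4=-c_4/32\\
\tr(t_4^2t_3^{-2})&2&\sigma_3^2/(\sigma_2^3\sigma_1^6)&\frac98\cdot\frac{1260}{181440}\,c_6=c_6/128
\end{array}
\]
Thus $c_4$ and $c_6$ lift to every $X_k$.
\end{proof}

\section{Theorem \ref{main} at the prime $2$}\label{two}

In this section $p=2$.

\subsection{The map $\delta_1$}

Much more than the next lemma is known about string bordism in this range (see \cite{MG,MH}), but a direct proof is short.

\begin{lemma}\label{23}
The group $\pi_{23}R$ is zero.
\end{lemma}

\begin{proof}
Let $F$ be the fibre of $\varphi$. Since $\pi_{23}\tmf=0$, it is enough to show that $\pi_{23}F=0$. Through degree $24$, the ring $\rH^*(\mathrm{BString};\FF_2)$ is polynomial on the Stiefel--Whitney classes $w_i$ with $i=8,12,14,15,16,20,22,23,24$ \cite{Sto,BM}. The Wu formula gives
\[
\Sq^4w_8=w_{12},\qquad\Sq^2w_{12}=w_{14},\qquad\Sq^3w_{12}=w_{15},\qquad\Sq^4w_{12}=0.
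\]

Let $U$ be the Thom class. The image of $\rH^*\tmf=A\mmod A(2)$ in $\rH^*R$ contains $U$, the nine classes $\Sq^iU=w_iU$, and
\[
\Sq^{16}(w_8U)=(w_8w_{16}+w_{12}^2+w_8^3)U.
\]
Through degree $24$, the dual of $A\mmod A(2)$ is polynomial on generators of degrees $8,12,14,15$, so it has dimension eleven in that range. It is zero in degree $25$. Hence, through degree $24$, $\rH^*F$ is the quotient of $\rH^*R$ by the eleven classes above. It has the basis
\begin{gather*}
a=w_8^2U,\qquad\Sq^8a=(w_{12}^2+w_8^3)U,\\
b=w_8w_{12}U,\qquad\Sq^2b=w_8w_{14}U,\qquad\Sq^3b=w_8w_{15}U,\qquad\Sq^4b=w_{12}^2U.
\end{gather*}

Moreover $\Sq^1$, $\Sq^2$ and $\Sq^4$ kill $a$, and $\Sq^1$ kills $b$. So $a$ and $b$ define a map
\[
\Sigma^{16}A\mmod A(2)\oplus\Sigma^{20}A\mmod A(0)\to\rH^*F
\]
that is bijective through degree $24$. Stem $23$ of the Adams $E_2$-page of $F$ is therefore the sum of stem $7$ of $\Ext_{A(2)}(\FF_2,\FF_2)$ and stem $3$ of $\Ext_{A(0)}(\FF_2,\FF_2)$. Both vanish, and $F$ has finite type.
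\end{proof}

\begin{prop}\label{base2}
The map $\delta_1$ exists at $p=2$.
\end{prop}

\begin{proof}
By Lemma \ref{23}, $\kb\colon S^{20}\to R$ extends to a map $\delta$ on $\Sigma^{20}C\nu=\Sigma^{24}X_1$. Let $\tmf=Z_0\leftarrow Z_1\leftarrow\cdots$ be the Adams--Novikov tower, and lift $\kb$ to $\kappa'\in\pi_{20}Z_4$. The maps $\kappa'$ and $\varphi\delta$ induce a map of cofibres $S^{24}\to Z_0/Z_4$. Its image in $\pi_{24}(Z_0/Z_1)=\MU_{24}\tmf$ is a modular form $f=r\Delta+sc_4^3$, and $\varphi\delta=fq$ rationally. Its boundary in $\pi_{23}Z_4$ is $\pm\nu\kappa'$, which lifts to a representative of $\pm\nu\kb$ in $\pi_{23}Z_5$. Thus $d_5f=\pm\nu\kb$.

Since $c_4^3$ is a permanent cycle and $d_5\Delta=\pm\nu\kb\neq0$, the coefficient $r\in\Z_{(2)}$ is a unit. Choose a lift of $c_4$ to $\pi_8R$, and put $\delta_1=r^{-1}(\delta-sc_4^3q)$.
\end{proof}

\subsection{The lifts}

\begin{lemma}\label{free}
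The elements $c_4$ and $2c_6$ lift to every $X_k$, and $8/\gcd(8,k)$ lifts to $X_k$ for $k\leq8$.
\end{lemma}

\begin{proof}
Corollary \ref{residue} and \eqref{expansion} show that $8$, $c_4$ and $2c_6$ lift to every $X_k$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l}
\text{class}&\ell&\text{integrand}&\text{residue}\\ \hline
\tr(t_3t_4^{-1})&-1&\sigma_2^3/(\sigma_3\sigma_1^3)&8/3\\
\tr(t_{10}t_8^{-1})&2&\sigma_2^2\sigma_4/(2\sigma_3^2\sigma_1^6)&-\frac89\cdot\frac{120}{2880}\,c_4=-c_4/27\\
\tr(t_6t_4^{-1})&2&\sigma_4/(\sigma_3\sigma_1^7)&\frac43\cdot\frac{3360}{181440}\,c_6=2c_6/81
\end{array}
\]
For even $k$, apply Lemma \ref{duality} to the classes $\tr(t_6t_4^{-1})$, $\tr(t_4)$, $\tr(t_6)$ and $\tr(t_8)$. They have levels $2,4,6,8$ and values $4/3,6,4,9$.
\end{proof}

\begin{lemma}\label{lie}
The element $\epsilon$ lifts to $X_4$ and $X_5$, and $\kappa$ lifts to $X_4$.
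\end{lemma}

\begin{proof}
With their left-invariant framings, $\SU(3)$ represents $\overline\nu\in\pi_8\Sph$ and $G_2$ represents $\kappa\in\pi_{14}\Sph$ (see \cite{Woo,Min}). Since $\overline\nu-\epsilon\in\eta\cdot\pi_7\Sph$ and $\pi_7R=0$, we have $\overline\nu=\epsilon$ in $\pi_8R$.

Given a homomorphism from $\Sp(1)$ to one of these groups $G$, let $\Sp(1)$ act on $G$ by conjugation, and form the associated bundle $\pi\colon E\to\HP^n$. The left-invariant trivialization $TG\cong G\times\mathfrak g$ is equivariant. So the vertical tangent bundle of $E$ is pulled back from the bundle $\mathfrak g$ on $\HP^n$, and we get a class $\pi_!(1)\in R^{-\mathfrak g}(\HP^n)$ whose value is the framed manifold $G$. This class is torsion, since it comes from a map $(\HP^n)^{\mathfrak g}\to\Sph$ whose source has cells only in positive dimensions. Its level is given by $-\lambda(\mathfrak g)$. We use three homomorphisms.
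\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c}
\text{homomorphism}&\text{nonzero Pontryagin roots of }\mathfrak g&\text{level}&\text{value}\\ \hline
\SU(2)\subset\SU(3)&2z,z,z&-3&\epsilon\\
\SU(2)\to\mathrm{SO}(3)\subset\SU(3)&4z,2z,2z&-12&\epsilon\\
\SU(2)\subset\SU(3)\subset G_2&2z,z,z,z,z&-4&\kappa
\end{array}
\]
The last row uses $\mathfrak g_2=\mathfrak{su}(3)\oplus\cc^3$. Multiplying by $\tr(t_8)$ raises the level by $8$ and multiplies the value by $9$. We can thus reach the levels $5$, $4$ and $4$, and Lemma \ref{duality} applies.
\end{proof}

\begin{lemma}\label{eta}
The elements $\eta$ and $\epsilon$ lift to $X_1$, and $\eta$ lifts to $X_4$.
\end{lemma}

\begin{proof}
Since $\eta\nu=\epsilon\nu=0$ in $\pi_*\Sph$, the elements $\eta$ and $\epsilon$ come from the finite groups $\pi_1X_1$ and $\pi_8X_1$.

For the last claim we must show that $\eta h=0$, where $h\in R_{19}(\HP^4)$ is the attaching map of the top cell of $\HP^5$. Consider the projection $R_{19}(\HP^4/\HP^2)\to\pi_3R$ to the top cell. It is injective because $\pi_7R=0$, and its image contains $2\nu$ because $2\nu^2=0$. As $h$ projects to $\pm4\nu$, it is divisible by $2$ in $R_{19}(\HP^4/\HP^2)$. Hence $\eta h$ comes from $R_{20}(\HP^2)$. That group is torsion-free, since $\pi_{16}R$ and $\pi_{12}R$ are, and it injects rationally into $R_{20}(\HP^4)$. Since $\eta h$ is torsion, it is zero.
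\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{delta} at $p=2$]
Theorem \ref{delta} follows from Propositions \ref{norm} and \ref{base2}. Lemmas \ref{nu}, \ref{free}, \ref{lie} and \ref{eta} cover the table for $p=2$, so Proposition \ref{reduction} applies.
\end{proof}

Theorem \ref{main} now holds at every prime, and hence integrally.

\section{An application}\label{apps}

The smallest positive multiple of $\Delta^k$ that comes from the integral group $\pi_{24k}\tmf$ is $\frac{24}{\gcd(24,k)}\Delta^k$ \cite[Proposition 4.6]{Hop}. Lin and Yamashita found the same number in a divisibility theorem for Euler characteristics. Proposition \ref{norm} deduces their theorem from this fact.

\begin{corollary}[Lin--Yamashita \cite{LY}]
If the tangent bundle of a closed $4k$-manifold $M$ has a quaternionic structure (a reduction to $\Sp(k)$), then $24/\gcd(24,k)$ divides $\chi(M)$.
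\end{corollary}

\begin{proof}
Let $p$ be $2$ or $3$. Apply Proposition \ref{norm} to $V=TM$ and push forward to a point. By \eqref{RR}, the resulting element of $\pi_{24k}R$ has Witten genus $\pm\chi(M)\Delta^k$. So $\chi(M)\Delta^k$ comes from $\pi_{24k}\tmf_{(p)}$ for both primes.
\end{proof}

\end{document}
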